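\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ip}[2]{\langle #1,#2\rangle_H}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}

\title{Sharp conditions for the robustness of shifted HSS solvers\\
for the indefinite Helmholtz equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The shifted HSS iteration of Cotter, Hope-Collins and Knook is known to
converge at a rate independent of the wavenumber $k$ if the shift is small,
the number of inner steps is a large multiple of $k$, and $hk^2$ is small.
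For degree $p$ elements on a convex polygon or polyhedron, we prove the same
conclusion for every fixed shift and every fixed positive multiple of $k$,
assuming only that $(hk)^{2p}k$ is bounded. The bound may be any constant. We
also prove that neither the number of inner steps nor the mesh condition can
be improved in order. The main ingredient is a stability theorem for the
Helmholtz finite element method which removes the smallness assumption of
the preasymptotic theory. Finally, we show that a relaxed form of the
iteration remains robust when each inner system is approximated by a fixed
number of multilevel cycles.
\end{abstract}

\section{Introduction}

This article concerns finite element discretisations of the Helmholtz equation
\begin{equation}
(\delta-ik)^2u-\Delta u=f\ \text{ in }\Omega,\qquad
u=0\ \text{ on }\partial\Omega_0,\qquad
\partial_nu+(\delta-ik)u=0\ \text{ on }\Gamma,
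\end{equation}
where $\partial\Omega_0$ and $\Gamma$ partition $\partial\Omega$. The aim is to
solve the problem with $\delta=0$ and large $k$. Problems with $\delta>0$
serve as preconditioners.

Shift preconditioning \cite{EOV} faces two conflicting demands. Standard
multigrid needs $\delta$ of order $k$ \cite{CG}, whereas the shifted operator
is close to the unshifted one only for $\delta=\mathcal O(1)$ \cite{GGS}.
Cotter, Hope-Collins and Knook \cite{CHK} reconciled these demands using the
Hermitian/skew-Hermitian splitting (HSS) iteration of \cite{BGN}. Their
preconditioner consists of $N$ HSS steps for a system with
$\delta=\mathcal O(1)$, and each step solves a system whose shift is of order
$k$. Their main result \cite[Section 4]{CHK} is that, on a convex polygon,
the preconditioned Richardson iteration contracts at a rate independent of
$k$. It assumes that $\delta$ is sufficiently small, $N/k$ is sufficiently
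large, $hk^2$ is sufficiently small, and the inner systems are solved
exactly. Their computations go well beyond these assumptions, using
$\delta=2$, $N=k$, $h\sim k^{-3/2}$ and multigrid.

The closest improvement is due to Spence \cite{Sp}, who showed that a
sufficiently small shift, inverted exactly, is a good preconditioner when
$(hk)^{2p}k$ is sufficiently small. This threshold, identified in \cite{IB},
is that of the preasymptotic error analysis \cite{Wu,DW,GS}, and it also
governs recent two-level Schwarz theory \cite{GST}. To our knowledge, all
$k$-uniform stability results for the standard method on unstructured meshes
require this smallness. For $p>1$ the cited results also require a smooth
boundary. In the other direction, the Galerkin matrix is singular on certain
special meshes \cite{BSTV,CS}, although it is invertible on almost all meshes
\cite{GMS}.

In this article we remove all three restrictions on $\delta$, $N/k$ and
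$hk^2$. Let $\Omega$ be a convex polygon or polyhedron with
$\Gamma=\partial\Omega$, let $p\ge1$, and let $\delta,m,\Lambda$ be
\emph{arbitrary} positive numbers. Theorem~\ref{th:main} states that the
primal and mixed iterations of \cite{CHK} contract at a rate independent of
$k$ and $h$, for all large $k$, whenever
\begin{equation}\label{eq:cond}
N\ge mk\qquad\text{and}\qquad (hk)^{2p}k\le\Lambda .
\end{equation}
It also shows that both conditions are sharp. Robustness is lost if
$N/k\to0$, and it is lost on suitable quasi-uniform meshes of a box if
$(hk)^{2p}k\to\infty$. For every $N\ge1$, GMRES needs only
$\mathcal O(1+k/N)$ iterations. This matches the growth like $k^{1/2}$ for
$N=k^{1/2}$ that was observed without proof in \cite{CHK}.

The proof has two parts. We first show that the iteration is governed by a
single number, the norm of the discrete solution operator. This holds for any
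domain and mesh. We then bound that number for arbitrary $\Lambda$
(Theorem~\ref{th:stab}). The discretisation error acts like a potential of
size $\Lambda k$, which is too large for a perturbation argument but can be
absorbed by a Carleman estimate. Meshes with a spectral gap at $k^2$ give the
converse (Theorem~\ref{th:gap}). We also treat inexact inner solves. After
relaxing the HSS step and extrapolating the initial guesses, a fixed number
of multilevel cycles per step is enough (Corollary~\ref{cor:mg}).

Section~\ref{sec:form} sets up the two formulations, and
Section~\ref{sec:hss} analyses the iteration. Section~\ref{sec:stab} treats
discrete stability and proves the main theorem. Section~\ref{sec:inexact}
deals with inexact solves, and Section~\ref{sec:summary} lists what remains
open.

\section{Primal and mixed formulations}\label{sec:form}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a polytope with a
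shape-regular simplicial mesh of maximal diameter $h$. Let $Q_h$ be the
continuous piecewise polynomials of degree $p$ that vanish on
$\partial\Omega_0$. Let $V_h\supset\nabla Q_h$ be the discontinuous piecewise
polynomial vector fields of degree $p-1$. We write $(\cdot,\cdot)$ and
$\|\cdot\|$ for the $L^2(\Omega)$ inner product and norm, with a subscript
for other sets, and $(u,v)_{1,k}=(\nabla u,\nabla v)+k^2(u,v)$. The primal and
mixed forms are
\begin{align*}
b_\delta(u,v)&=(\nabla u,\nabla v)+(\delta-ik)^2(u,v)+(\delta-ik)(u,v)_\Gamma,\\
a_\delta((\sigma,u),(\tau,v))&=(\delta-ik)\big[(\sigma,\tau)+(u,v)\big]
-(\nabla u,\tau)+(\sigma,\nabla v)+(u,v)_\Gamma .
\end{align*}
From now on $\delta>0$ is the shift of the preconditioner ($\hat\delta$ in
\cite{CHK}), and $k\ge2\max(1,\delta)$.

\begin{definition}[Stability constant]
Let $\rho\in(0,\infty]$ be the least constant such that $k\|u\|\le\rho\|f\|$
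whenever $u\in Q_h$ and $f\in L^2(\Omega)$ satisfy $b_0(u,v)=(f,v)$ for all
$v\in Q_h$.
\end{definition}

Thus $\rho<\infty$ exactly when the discrete problem is nonsingular. In that
case, given $u$, define $z\in Q_h$ by $b_0(v,z)=(v,u)$ for all $v\in Q_h$.
Then $\bar z$ solves the original problem with data $\bar u$. Taking also the
imaginary and real parts of $b_0(z,z)=(z,u)$, we get
\begin{equation}\label{eq:dual}
k\|z\|\le\rho\|u\|,\qquad k\|z\|_\Gamma\le\rho^{1/2}\|u\|,\qquad
\|\nabla z\|\le(\rho+1/k)\|u\|.
\end{equation}

We treat the two formulations together, using the notation
\[
\begin{array}{lllll}
\text{primal:}&U=u,&c_\delta=\frac ikb_\delta,&
\|U\|_H^2=2\delta\|u\|^2+\|u\|_\Gamma^2,&\epsilon=\delta^2/k^2,\\[2pt]
\text{mixed:}&U=(\sigma,u),&c_\delta=a_\delta,&
\|U\|_H^2=\delta\|\sigma\|^2+\delta\|u\|^2+\|u\|_\Gamma^2,&\epsilon=0.
\end{array}
\]
Up to a constant factor, these are the norms of \cite{CHK}. In both cases the
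Hermitian part of $c_\delta$ is the $H$ inner product. We may therefore write
\[
c_\delta(U,V)=\ip{(I+S)U}{V},\qquad c_0(U,V)=\ip{AU}{V},\qquad A=I+S-W,
\]
with $S$ skew-Hermitian. Put $\kappa=\|A^{-1}\|_H$, with $\kappa=\infty$ if
$A$ is singular. For $u\in Q_h$, let $\hat u=u$ in the primal case and
$\hat u=(i\nabla u/k,u)$ in the mixed case. Then, with $v$ the scalar
component of $V$,
\begin{equation}\label{eq:lift}
\ip{A\hat u}{V}=\tfrac ikb_0(u,v).
\end{equation}

\begin{lemma}\label{lem:W}
For both formulations, $\delta\rho\le\kappa\le4(1+\delta\rho)$ and
\begin{equation}\label{eq:W}
\|WU\|_H^2+\|U-WU\|_H^2\le(1+2\epsilon)\|U\|_H^2 .
\end{equation}
\end{lemma}

\begin{proof}
The form $\ip{WU}{V}$ is obtained from $\ip UV$ by multiplying the volume
terms by $w_1$ and the boundary term by $w_2$. Here
$(w_1,w_2)=(1+i\delta/2k,\,i\delta/k)$ in the primal case and $(1,0)$ in the
mixed case. Since $|w_j|^2+|1-w_j|^2\le1+2\epsilon$, the Cauchy--Schwarz
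inequality gives \eqref{eq:W}.

If $b_0(u,\cdot)=(f,\cdot)$, then \eqref{eq:lift} gives
$\|A\hat u\|_H\le\|f\|/(k\sqrt\delta)$, while
$\|\hat u\|_H\ge\sqrt\delta\|u\|$. Hence $\kappa\ge\delta\rho$.

Now let $\rho<\infty$ and $AU=Z$. In the primal case
$b_0(u,v)=\ip Z{ikv}$. In the mixed case, eliminating $\sigma$ gives
$b_0(u,v)=\ip Z{(-\nabla v,ikv)}$. Taking $v=z$ and using \eqref{eq:dual}, we
obtain $2\delta\|u\|^2\le4(1+\delta\rho)^2\|Z\|_H^2$ in both cases. Also
$\|u\|_\Gamma^2=\Re\ip ZU$. In the mixed case, testing with $(\sigma,-u)$ and
taking imaginary parts gives $k\|\sigma\|^2\le k\|u\|^2+\|Z\|_H\|U\|_H$. So in
both cases $\|U\|_H^2\le2\delta\|u\|^2+2\|Z\|_H\|U\|_H$, and the upper bound
follows.
\end{proof}

\section{Shifted HSS iteration for the $\delta=0$ system}\label{sec:hss}

We recall the method of \cite{CHK}, written in correction form.

\begin{definition}[Shifted HSS preconditioner]\label{def:hss}
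Given $R$ and $N\ge1$, set $PR=U_N$, where $U_0=0$ and
\[
U_{n+1}=U_n+\tfrac{2k}{k+1}(k+S)^{-1}\big(R-(I+S)U_n\big).
\]
The error operator of the preconditioned Richardson iteration is $E=I-PA$.
\end{definition}

The inner iteration has error operator
$T=\frac{k-1}{k+1}(k+S)^{-1}(k-S)$. Hence
\begin{equation}\label{eq:E}
P=(I-T^N)(I+S)^{-1},\qquad E=T^N+PW,\qquad
\|T^N\|_H=\alpha:=\Big(\frac{k-1}{k+1}\Big)^N\le e^{-2N/k}.
\end{equation}
Both $T$ and $P$ are functions of $S$. We write $T(y)$ and $P(y)$ for their
eigenvalues on an eigenvector of $S$ with eigenvalue $iy$.

\begin{theorem}[Convergence for all parameters]\label{th:hss}
Let $\theta=(N/k)/\sinh(N/k)<1$. For both formulations and all $j\ge1$,
\begin{equation}\label{eq:rate}
\|E\|_H\le1-(1-\alpha)\Big(\frac{1-\theta^2}{2+8\kappa^2}-\epsilon\Big),
\qquad \|E^j\|_H\ge1-\frac{2^j(1-\alpha)}{\kappa}.
\end{equation}
In particular, the mixed iteration converges whenever the discrete problem is
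nonsingular.
\end{theorem}

\begin{proof}
We have $T(y)^N=\alpha e^{-2iN\arctan(y/k)}$, so
$|1-T(y)^N|^2\le(1-\alpha)^2+4\alpha(Ny/k)^2$. By \eqref{eq:E},
$(1-\alpha)^2/\alpha\ge4\sinh^2(N/k)$. Therefore
\begin{equation}\label{eq:P}
|P(y)|^2\le(1-\alpha)^2\,\frac{1+\theta^2y^2}{1+y^2}
=(1-\alpha)^2\Big(\theta^2+\frac{1-\theta^2}{1+y^2}\Big).
\end{equation}
Let $\|U\|_H=1$ and $V=(I+S)^{-1}WU$. Then
$\|WU\|_H^2=\|V\|_H^2+\|SV\|_H^2$ and $U-V=(U-WU)+SV$. So \eqref{eq:W} gives
\[
\|U-V\|_H^2\le2\|U-WU\|_H^2+2\|SV\|_H^2\le2\big(1+2\epsilon-\|V\|_H^2\big).
\]
Moreover $AV=W(U-V)$ and $\|W\|_H^2\le1+2\epsilon\le2$. Thus
$\|V\|_H^2\le2\kappa^2\|U-V\|_H^2$, and so
\[
\|V\|_H^2\le(1+2\epsilon)\Big(1-\frac1{1+4\kappa^2}\Big).
\]
(This is immediate if $\kappa=\infty$.) By \eqref{eq:P},
\[
\|PWU\|_H^2\le(1-\alpha)^2\big(\theta^2\|WU\|_H^2+(1-\theta^2)\|V\|_H^2\big)
\le(1-\alpha)^2(1+2\epsilon)\Big(1-\frac{1-\theta^2}{1+4\kappa^2}\Big).
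\]
The upper bound follows from $\|E\|_H\le\alpha+\|PW\|_H$ and
$\sqrt{ab}\le(a+b)/2$.

For the lower bound, choose a unit vector $U$ with $\|AU\|_H=1/\kappa$. By
\eqref{eq:P}, $\|U-EU\|_H=\|PAU\|_H\le(1-\alpha)/\kappa$. Since
$\|E\|_H\le2$, we get $\|U-E^jU\|_H\le2^j(1-\alpha)/\kappa$.
\end{proof}

\begin{corollary}\label{cor:gmres}
Suppose that $\kappa<\infty$ and $(1+2\kappa)\epsilon\le1/11$. Then GMRES for
$PA$ in the $H$ inner product halves the residual in at most
$n=\lceil6(1+2\kappa)/(1-\alpha)\rceil$ iterations, and
$1/(1-\alpha)\le1+k/(2N)$.
\end{corollary}

\begin{proof}
We use the Ces\`aro mean, as in the mean ergodic theorem. The operator
$(I-E)^{-1}=(I+A^{-1}W)(I-T^N)^{-1}$ has norm at most
$(1+2\kappa)/(1-\alpha)$. By \eqref{eq:rate},
$\|E\|_H^n\le e^{n(1-\alpha)\epsilon}\le e^{7/11}<2$. Hence
\[
\frac1n\sum_{j<n}E^j=\frac1n(I-E^n)(I-E)^{-1}
\]
has norm at most $1/2$. It is a polynomial in $PA$ with constant term one.
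The last claim follows from \eqref{eq:E}.
\end{proof}

\section{Stability of the finite element system}\label{sec:stab}

In this section $\Omega$ is convex and contains the origin,
$\Gamma=\partial\Omega$, and $hk\le1$. Unless stated otherwise, constants
$C,c>0$ depend only on $\Omega$, $p$ and the shape regularity of the mesh. We
will prove the following result.

\begin{theorem}[Stability without smallness]\label{th:stab}
There is a constant $C_0$ such that, for every $\Lambda\ge1$,
\[
(hk)^{2p}k\le\Lambda\quad\text{and}\quad k\ge e^{C_0\Lambda^2}
\qquad\Longrightarrow\qquad\rho\le e^{C_0\Lambda^2}.
\]
\end{theorem}

Besides standard interpolation, inverse and interior regularity estimates, we
use two facts from \cite{Gr}. The first is the trace inequality
$\|v\|_\Gamma^2\le C\|v\|\,\|v\|_{1,k}$. The second is that, on a convex
domain, $v\in H^1$ with $\Delta v\in L^2$ and $\partial_nv=0$ satisfies
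$\|v\|_{H^2}\le C(\|\Delta v\|+\|v\|)$.

\subsection{Weighted estimates for the continuous problem}

Let $r_j$ be the distance to the plane containing the $j$th face, so that
$r=\min_jr_j$ is the distance to $\Gamma$. Define
\[
\mu=\big(1+k(1+kr)^{-4}\big)^{1/2},\qquad \phi_t=t|x|^2/2 .
\]
The next lemma combines the Rellich multiplier method, as in \cite{Me}, with
Carleman's method \cite{Ho}. The weight $\mu$ shows that little mass lies
within a wavelength of the boundary. This will make edge and corner
singularities harmless; compare \cite{CN}.

\begin{lemma}\label{lem:carl}
Let $w\in H^1(\Omega)$ satisfy $-\Delta w-k^2w=F\in L^2(\Omega)$ and
$\partial_nw\in L^2(\Gamma)$. Put
$\mathcal D=\|\partial_nw\|_\Gamma+k\|w\|_\Gamma$. Then
\begin{equation}\label{eq:layer}
k\|\mu w\|\le C\big(\|F/\mu\|+\mathcal D\big).
\end{equation}
If $F=F_0+F_1$ and $1\le t\le k$, then also
\begin{equation}\label{eq:carl}
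t^{1/2}k\|e^{\phi_t}w\|\le\|e^{\phi_t}F_0\|+e^{Ct}\big(\|F_1/\mu\|+\mathcal D\big).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $w\in H^2$. Indeed, approximate $\partial_nw$ in
$L^2(\Gamma)$ by smooth functions compactly supported in the open faces, and
solve the Neumann problem for $1-\Delta$ with source $w-\Delta w$. The
solutions lie in $H^2$, and all quantities in the statement converge.

For smooth real $\Theta$, put
$\mathcal Mw=2\nabla\Theta\cdot\nabla w+(\Delta\Theta)w$. Integration by parts
gives
\begin{align}
\Re(-\Delta w-k^2w,\mathcal Mw)={}&\int_\Omega
2\,(\operatorname{Hess}\Theta)\nabla w\cdot\nabla\bar w
-\tfrac12(\Delta^2\Theta)|w|^2\label{eq:rellich}\\
&+\int_\Gamma\partial_n\Theta\,(|\nabla w|^2-k^2|w|^2)
-\Re(\partial_nw\,\overline{\mathcal Mw})
+\tfrac12(\partial_n\Delta\Theta)|w|^2.\nonumber
\end{align}
Suppose that $\partial_n\Theta\ge c$, $|\nabla\Theta|\le C$,
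$|\Delta\Theta|\le Ck$ and $|\nabla\Delta\Theta|\le Ck^2$. Then Young's
inequality shows that the boundary integral is at least $-C\mathcal D^2$.

To prove \eqref{eq:layer}, take
$\Theta=\beta|x|^2/2-k^{-1}\sum_j\log(1+kr_j)$. Since $x\cdot n\ge c$ on
$\Gamma$, the conditions above hold for a large constant $\beta$. Write
$\omega_j=(1+kr_j)^{-1}$, and let $\partial_{\nu}$ be the derivative along
$\nabla r_j$. The $j$th term contributes
$2k\|\omega_j\partial_\nu w\|^2-3k^3\|\omega_j^2w\|^2$ to the volume integral.
Integrating $-\partial_\nu(\omega_j^3)|w|^2$ by parts gives
\[
3k\|\omega_j^2w\|^2\le\|w\|_\Gamma^2+2\|\omega_j^2w\|\,\|\omega_j\partial_\nu w\|
\le\|w\|_\Gamma^2+\tfrac{3k}2\|\omega_j^2w\|^2
+\tfrac2{3k}\|\omega_j\partial_\nu w\|^2 .
\]
So the contribution is at least
$\frac32k^3\|\omega_j^2w\|^2-3k^2\|w\|_\Gamma^2$. With
$\mathcal D_1=\|F/\mu\|+\mathcal D$, it follows that
\[
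\|\nabla w\|^2+k^3\|(1+kr)^{-2}w\|^2
\le C\mathcal D_1\big(\|\mu\nabla w\|+k\|\mu w\|+\mathcal D_1\big).
\]
Now test the equation with $w$ and with $\mu^2w$. Since $\mu^2\le2k$ and
$|\nabla\mu|\le2k\mu$, this gives
\[
k^2\|w\|^2\le\|\nabla w\|^2+\mathcal D_1\|\mu w\|+\mathcal D_1^2,\qquad
\|\mu\nabla w\|\le C(k\|\mu w\|+\mathcal D_1).
\]
Together these yield
$k^2\|\mu w\|^2\le C\mathcal D_1(k\|\mu w\|+\mathcal D_1)$, which proves
\eqref{eq:layer}.

For \eqref{eq:carl}, first let $F_1=0$. Take $\Theta=|x|^2/2$ and
$v=e^{\phi_t}w$. Then $e^{\phi_t}F=\mathcal Lv+t\mathcal Mv$, where
$\mathcal L=-\Delta-k^2-t^2|x|^2$. We have
\[
-\Re(|x|^2v,\mathcal Mv)=2\int_\Omega|x|^2|v|^2-\int_\Gamma|x|^2(x\cdot n)|v|^2 .
\]
Combining this with \eqref{eq:rellich} for $v$, and expanding the square, we
obtain
\[
\|e^{\phi_t}F\|^2\ge\|\mathcal Lv\|^2+4t\|\nabla v\|^2-e^{Ct}\mathcal D^2 .
\]
Green's formula for $(\mathcal Lv,v)$ gives
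$k^2\|v\|^2\le2\|\nabla v\|^2+k^{-2}\|\mathcal Lv\|^2+e^{Ct}\mathcal D^2$.
Multiplying by $t$ proves \eqref{eq:carl} in this case.

In general, let $w_1$ solve $-\Delta w_1-k^2w_1=F_1$ with
$\partial_nw_1=ikw_1$. Taking imaginary parts gives
$k\|w_1\|_\Gamma^2\le\|F_1/\mu\|\,\|\mu w_1\|$. Then \eqref{eq:layer} implies
$k\|\mu w_1\|+k\|w_1\|_\Gamma\le C\|F_1/\mu\|$, which also gives existence by
the Fredholm alternative. Apply the previous case to $w-w_1$.
\end{proof}

\subsection{Stability for bounded $(hk)^{2p}k$}

Define $G\psi\in H^1(\Omega)$ by $(G\psi,v)_{1,k}=2k^2(\psi,v)$ for all
$v\in H^1(\Omega)$. Let $G_h\psi\in Q_h$ be its Galerkin approximation, and put
$D=G-G_h$. These operators are self-adjoint on $L^2(\Omega)$, with
$0\le G_h\le G\le2$. Galerkin orthogonality gives
\begin{equation}\label{eq:D}
\sqrt2\,k\|D^{1/2}\psi\|=\|D\psi\|_{1,k}=\inf_{v\in Q_h}\|G\psi-v\|_{1,k}.
\end{equation}
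We use powers of $G$ to gain regularity, in the spirit of the elliptic
projection arguments of \cite{Wu,DW,GS}.

Let $I_h$ denote nodal interpolation. If $\chi$ is Lipschitz, $v\in Q_h$, and
$\chi_K$ is the value of $\chi$ at a vertex of the element $K$, then the
inverse inequality gives
\begin{equation}\label{eq:super}
\|I_h(\chi v)-\chi_Kv\|_{1,k,K}\le C\|\nabla\chi\|_{L^\infty(K)}\|v\|_K .
\end{equation}

\begin{lemma}\label{lem:G}
There is $c_0\in(0,1]$ with the following properties.
\begin{enumerate}
\item[(a)] If $|\nabla\phi|\le c_0k$ and $v=G\psi$ or $v=G_h\psi$, then
$\|e^\phi\nabla v\|+k\|e^\phi v\|\le Ck\|e^\phi\psi\|$.
\item[(b)] Put $s=p^2$ and $[\psi]=(hk)^p\|\psi\|+hk\|e^{-c_0kr}\psi\|$. Then
\[
\|D^{1/2}\|\le Chk,\qquad
\|D^{1/2}G^s\psi\|+\|D^{1/2}G_h^s\psi\|\le C[\psi].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is an estimate of Combes--Thomas type \cite{CT}. For $v=G_h\psi$,
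test with $I_h(\chi v)$, where $\chi=e^{2\phi}$. On each element
$\chi\simeq\chi_K$ and $|\nabla\chi|\le Cc_0k\chi_K$. By \eqref{eq:super},
\[
(1-Cc_0)\sum_K\chi_K\|v\|_{1,k,K}^2\le Ck^2\sum_K\chi_K\|\psi\|_K\|v\|_K .
\]
This proves (a) for small $c_0$. For $v=G\psi$, test with $\chi v$ instead.

The first bound in (b) follows from \eqref{eq:D} and
$\|G\psi\|_{H^2}\le Ck^2\|\psi\|$. Next let $v=G^{p+1}\psi$. Choose a smooth
cutoff $\chi$ with $\chi=0$ for $kr\le1/2$, $\chi=1$ for $kr\ge1$, and
derivatives of order $j$ bounded by $C_jk^j$. Interior regularity on balls of
radius $c/k$, applied to $(k^2-\Delta)G^{j+1}\psi=2k^2G^j\psi$ for
$j=0,\dots,p$, gives $\|\chi v\|_{H^{p+1}}\le Ck^{p+1}\|\psi\|$. The function
$(1-\chi)v$ has zero normal derivative and is supported in $\{kr\le1\}$. So
$H^2$ regularity and (a) with $\phi=-c_0kr$ give
$\|(1-\chi)v\|_{H^2}\le Ck^2\|e^{-c_0kr}\psi\|$. Interpolating the two parts
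separately in \eqref{eq:D}, we obtain
\begin{equation}\label{eq:run}
\|D^{1/2}G^p\psi\|\le C[\psi].
\end{equation}
Finally, expand $G_h^s=(G-D)^s$ into words in $G$ and $D$; one of them is
$G^s$. A word with at least $p$ letters $D$ has norm at most $C(hk)^{2p}$. Any
other word contains $p$ consecutive letters $G$. After multiplication on the
left by $D^{1/2}$, it therefore contains the factor $D^{1/2}G^p$. Since
$[G\psi]+[D\psi]\le C[\psi]$ by (a), the bound \eqref{eq:run} completes the
proof.
\end{proof}

Now assume that $(hk)^{2p}k\le\Lambda$, where $\Lambda\ge1$, and that $k\ge3$.
Let $\Pi$ be multiplication by the indicator function of
$\{c_0kr\le\log k\}$, and put
\[
Y=G^sDG_h^s,\qquad Y_0=(I-\Pi)Y(I-\Pi),\qquad \gamma=(hk)^{1/2}\log^2k .
\]
By Lemma~\ref{lem:G}(b), $|(Y\psi,\psi')|\le C[\psi][\psi']$. The definitions
of $\mu$ and $\Pi$ give
\begin{equation}\label{eq:br}
[\psi]\le C\sqrt{\Lambda/k}\,\|\mu\psi\|,\qquad
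[(I-\Pi)\psi]\le C\sqrt{\Lambda/k}\,\|\psi\|,\qquad
[\Pi\psi]\le C\gamma k^{-1/2}\|\mu\psi\|.
\end{equation}
Since $Y-Y_0=Y\Pi+\Pi Y(I-\Pi)$, it follows that
\begin{equation}\label{eq:Y}
\|Y_0\|\le C\Lambda/k,\qquad
\|\mu^{-1}(Y-Y_0)\psi\|\le C\Lambda^{1/2}\gamma k^{-1}\|\mu\psi\|.
\end{equation}

It is essential that the first bound survives conjugation by the Carleman
weight, with a constant independent of $t$. Let
$t_1=c_0k/\operatorname{diam}\Omega$. The operator
$e^{\phi_z}Y_0e^{-\phi_z}$ is an entire function of $z$, and its norm depends
only on $\Re z$. This norm is at most $C\Lambda/k$ for $\Re z=0$, and at most
$C$ for $\Re z=t_1$ by Lemma~\ref{lem:G}(a). The three lines theorem gives
\begin{equation}\label{eq:three}
\|e^{\phi_t}Y_0e^{-\phi_t}\|\le C(\Lambda/k)^{1-t/t_1}\le C_1\Lambda/k
\qquad\text{if }0\le t\le t_1/\log k .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:stab}]
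Let $u\in Q_h$ satisfy $b_0(u,v)=(f,v)$ for all $v\in Q_h$. Put
\[
M=\|f\|+k\|u\|_\Gamma,\qquad \mathcal E=k\|\mu u\|,\qquad
\mathcal R=\Lambda^{1/2}(M+\gamma\mathcal E).
\]

\emph{Step 1: a continuous companion of $u$.}
Define $z\in H^1(\Omega)$ by $(z,v)_{1,k}=(f,v)+ik(u,v)_\Gamma$ for all
$v\in H^1(\Omega)$, and let $z_h$ be its Galerkin approximation. The trace
inequality gives $\|z\|_{1,k}+\|z_h\|_{1,k}\le CMk^{-1/2}$. The discrete
equation says that $u=G_hu+z_h$. Iterating,
\begin{equation}\label{eq:y}
u=G_h^su+y,\qquad y=\sum_{j<s}G_h^jz_h,\qquad\|y\|\le CMk^{-3/2}.
\end{equation}
Put $\zeta=z-z_h+Du$, so that $(I-G)u=z-\zeta$, and define
$w=u+\sum_{j=0}^sG^j\zeta$. Then $(I-G)w=z-G^{s+1}\zeta$. This is the weak
form of
\[
-\Delta w-k^2w=f-2k^2G^s\zeta\ \text{ in }\Omega,\qquad
\partial_nw=iku\ \text{ on }\Gamma .
\]

\emph{Step 2: the source.}
By \eqref{eq:y}, $G^s\zeta=G^s(z-z_h)+G^sDy+Yu$. For $\psi\in L^2(\Omega)$,
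Galerkin orthogonality gives
$2k^2(G^s(z-z_h),\psi)=(z,DG^s\psi)_{1,k}$. By \eqref{eq:D},
Lemma~\ref{lem:G}(b) and \eqref{eq:br},
\[
k^2|(G^s(z-z_h)+G^sDy,\psi)|\le CMk^{1/2}[\psi]\le C\Lambda^{1/2}M\|\mu\psi\|.
\]
Together with \eqref{eq:Y}, this shows that the source of $w$ is $F_0+F_1$,
where
\[
F_0=-2k^2Y_0u,\qquad\|F_1/\mu\|\le C\mathcal R .
\]

\emph{Step 3: the difference $w-u$.}
Write $w-u=w'+w''$, where $w'=\sum_{j=0}^sG^j(z-z_h)$ and
$w''=\sum_{j=0}^sG^jDu$. The operator $G$ has norm at most $2$ in both
$\|\cdot\|$ and $\|\cdot\|_{1,k}$. Hence $\|w'\|_{1,k}\le CMk^{-1/2}$ and
\[
\|w''\|\le Chk\|D^{1/2}u\|,\qquad\|w''\|_{1,k}\le Ck\|D^{1/2}u\|.
\]
By \eqref{eq:y} and \eqref{eq:br},
$\|D^{1/2}u\|\le Ck^{-3/2}(\Lambda^{1/2}\mathcal E+M)$. Applying the trace
inequality to $w'$ and $w''$ separately, and using $\mu^2\le2k$, we find
\[
k\|\mu(w-u)\|+k\|w-u\|_\Gamma\le C\mathcal R .
\]
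In particular $\|\partial_nw\|_\Gamma+k\|w\|_\Gamma\le C\mathcal R$.

\emph{Step 4: absorption.}
Take $t=(2C_1\Lambda+1)^2$. This is admissible in \eqref{eq:carl} and
\eqref{eq:three} if $C_0$ is large. These two estimates and Step 3 give
\[
t^{1/2}k\|e^{\phi_t}u\|\le2C_1\Lambda k\|e^{\phi_t}u\|+e^{Ct}\mathcal R ,
\]
so $k\|u\|\le e^{C\Lambda^2}\mathcal R$. Then \eqref{eq:layer} and
\eqref{eq:Y} give
\[
\mathcal E\le C(\Lambda k\|u\|+\mathcal R)\le e^{C\Lambda^2}(M+\gamma\mathcal E).
\]
Since $\gamma\le(\Lambda/k)^{1/(4p)}\log^2k$, the last term can be absorbed if
$C_0$ is large. Thus $k\|u\|\le2e^{C\Lambda^2}M$. Finally, the imaginary part
of $b_0(u,u)=(f,u)$ gives $M\le\|f\|+(k\|u\|\,\|f\|)^{1/2}$. The theorem
follows from Young's inequality.
\end{proof}

To show that $N$ must be of order $k$, we also need a lower bound for $\kappa$.

\begin{lemma}\label{lem:low}
If $(hk)^{2p}k\le\Lambda$ and $k$ is large, then $\kappa\ge c$. In this lemma
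the constants may also depend on $\delta$ and $\Lambda$.
\end{lemma}

\begin{proof}
Let $\psi=\chi e^{ikx_1}$, where $\chi\in C_c^\infty(\Omega)$ is fixed and
$\|\chi\|=1$. Then $\|(I-G)\psi\|\le k^{-2}\|(\Delta+k^2)\psi\|\le C/k$. Put
$\psi'=G_h^sG^s\psi$. Then $\|\psi'-\psi\|\le C(1/k+h^2k^2)\to0$, and
\[
(I-G_h)\psi'=G_h^sG^s(I-G)\psi+Y^*\psi .
\]
For large $k$ we have $\Pi\psi=0$, so $Y^*\psi=Y_0^*\psi+\Pi Y^*\psi$. The
last term is exponentially small, by Lemma~\ref{lem:G}(a) with
$\phi=-c_0kr$. So \eqref{eq:Y} shows that $G_h$ has an eigenvalue within
$C/k$ of $1$. Its eigenfunction $u\in Q_h$ satisfies
$b_0(u,v)=\lambda(u,v)-ik(u,v)_\Gamma$ for all $v\in Q_h$, with
$|\lambda|\le Ck$. By \eqref{eq:lift}, $\|A\hat u\|_H\le C\|\hat u\|_H$.
\end{proof}

\subsection{Instability for unbounded $(hk)^{2p}k$}

A mesh that is periodic on the scale of a wavelength can open a gap in the
spectrum, and waves at the edge of the gap barely move. We combine the
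splitting of a double eigenvalue by discretisation \cite{BO} with the
two-scale expansion used in effective mass theory \cite{AP}.

\begin{theorem}\label{th:gap}
Let $\Omega$ be a rectangle or a rectangular box. For every integer $n\ge C$
and every $k\ge Cn^{2p}$, there is a mesh with $c\le nhk\le C$ on which
\[
\rho\ge c\,(hk)^{2p}k .
\]
These meshes are uniformly shape-regular and quasi-uniform.
\end{theorem}

\begin{proof}
\emph{Step 1: a periodic mesh with a gap.}
We work on the torus
$(\mathbb R/2\pi\mathbb Z)\times(\mathbb R/\mathbb Z)^{d-1}$, and define $G$,
$G_h$, $D$ there with $k=1$. Let $\beta=2\pi/L\le1$, where $L$ is an integer.
Take the tensor grid whose $x_1$ spacing is $\beta/n$ on $[0,\beta]$ and
$\beta/(nL^2)$ on $[\beta,2\pi]$, with spacing $1/n$ in the other directions.
Cut each cell into the $d!$ Kuhn simplices, which correspond to the orderings
of the scaled local coordinates.

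Constants are eigenfunctions of both $G$ and $G_h$. On their orthogonal
complement, $G$ has the double eigenvalue $1$, and its other eigenvalues are
at most $2/5$. Let $w_1,w_2$ be real orthonormal eigenfunctions for the
eigenvalue $1$, with $\partial_1^{p+1}w_1$ proportional to $\sin x_1$ and
$\partial_1^{p+1}w_2$ proportional to $\cos x_1$. By \eqref{eq:D},
\[
e_j:=(Dw_j,w_j)=\tfrac12\inf_{v\in Q_h}\|w_j-v\|_{H^1}^2 .
\]
Interpolation in $x_1$ alone gives
$e_1\le C(\beta/n)^{2p}(\beta^3+L^{-4p})\le C\beta^3(\beta/n)^{2p}$. A line in
the $x_1$ direction crosses each cell in at most $d$ segments, on each of
which $\partial_1v$ is a polynomial of degree less than $p$. On such a
segment $J$, testing with the Legendre polynomial of degree $p$ and using
Rodrigues' formula gives
\[
\|\partial_1(w_2-v)\|_J^2\ge c|J|^{2p+1}\min_J|\partial_1^{p+1}w_2|^2 .
\]
Summing over the cells with $x_1\in[0,\beta]$, we get
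$e_2\ge c\beta(\beta/n)^{2p}$. These constants do not depend on $L$, so we can
fix $L$ such that $e_1\le e_2/4$. Then $\|D\|\le Cn^{-2}$.

Let $\nu_1\ge\nu_2$ be the two largest eigenvalues of $G_h$ on functions of
mean zero. Then $1-e_1\le\nu_1\le1$. For a unit vector $\psi=aw_2+\psi'$ with
$\psi'\perp1,w_1,w_2$, and for large $n$,
\[
(G_h\psi,\psi)\le|a|^2(1-e_2/2)+(2/5+\|D\|)\|\psi'\|^2\le1-e_2/2 .
\]
By the min-max principle, $\nu_1-\nu_2\ge e_2/4$. So the discrete Laplacian
has a simple eigenvalue $\lambda=2/\nu_1-1\in[1,2]$, at distance at least
$cn^{-2p}$ from all its other eigenvalues.

Extend the mesh periodically and dilate it by $\sqrt\lambda/k$. Then
$h\simeq1/(nk)$, and the simple eigenvalue becomes $k^2$. Let $\Phi$ be the
real periodic eigenfunction with mean square one. We use this mesh in
$\Omega$, adjusting the outermost layers of cells to fit the boundary.

\emph{Step 2: an approximate null vector.}
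Put $B(u,v)=(\nabla u,\nabla v)-k^2(u,v)$, and for real $\chi$ put
\[
\mathcal C_\chi(u,v)=B(I_h(\chi u),v)-B(u,I_h(\chi v)).
\]
The contribution of an element $K$ is unchanged if a constant is added to
$\chi$. By \eqref{eq:super}, it is at most
\begin{equation}\label{eq:comm}
Ck^{-1}\|\nabla\chi\|_{L^\infty(K)}\|u\|_{1,k,K}\|v\|_{1,k,K}.
\end{equation}
In particular $\mathcal C_{x_j}$ is well defined on periodic functions, and
$\mathcal C_{x_j}(\Phi,\Phi)=0$ by symmetry. So there are periodic finite
element functions $\Psi_j$ with
$B(\Psi_j,\cdot)=-\mathcal C_{x_j}(\Phi,\cdot)$. The gap and \eqref{eq:comm}
give $\|\Psi_j\|_{1,k}\le Cn^{2p}k^{-1}\|\Phi\|_{1,k}$ on each period cell.
Hence $\|\Phi\|_{1,k}\le Ck$ and $\|\Psi_j\|_{1,k}\le Cn^{2p}$ on $\Omega$. By
periodisation, the equations for $\Phi$ and $\Psi_j$ also hold for compactly
supported test functions.

Fix a real $\chi\in C_c^\infty(\Omega)$ that equals one on a ball, and set
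\[
u=I_h\Big(\chi\Phi+\sum_j\partial_j\chi\,\Psi_j\Big).
\]
Then $u=0$ on $\Gamma$ and $\|u\|\ge c-Cn^{2p}/k\ge c/2$. For $v\in Q_h$,
\[
b_0(u,v)=\Big(\mathcal C_\chi(\Phi,v)
-\sum_j\mathcal C_{x_j}\big(\Phi,I_h(v\,\partial_j\chi)\big)\Big)
+\sum_j\mathcal C_{\partial_j\chi}(\Psi_j,v).
\]
On each element, replace $\chi$ by its linear Taylor polynomial at a vertex,
and replace $I_h(v\,\partial_j\chi)$ by $(\partial_j\chi)_Kv$. The bracket then
vanishes. By \eqref{eq:super}, \eqref{eq:comm} and $h\le1/k$, the error made
is at most $Ck^{-2}\|\Phi\|_{1,k}\|v\|_{1,k}$. Bounding the last sum by
\eqref{eq:comm}, we conclude that
$|b_0(u,v)|\le Cn^{2p}k^{-1}\|v\|_{1,k}$. If $\rho<\infty$, taking $v=z$ from
\eqref{eq:dual} gives $c/2\le Cn^{2p}k^{-1}(\rho+1/k)$. This proves the
theorem.
\end{proof}

\subsection{Robustness of the iteration}

\begin{theorem}[Main theorem]\label{th:main}
Let $\Omega$ be a convex polygon or polyhedron with $\Gamma=\partial\Omega$,
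and let $p\ge1$. Fix any $\delta,m,\Lambda>0$. The following statements hold
for both the primal and the mixed formulation, with constants independent of
$k$, $h$ and $N$.
\begin{enumerate}
\item[(i)] There are $c<1$ and $k_0$ such that, if $k\ge k_0$ and
\eqref{eq:cond} holds, then the discrete problem is nonsingular and
$\|I-PA\|_H\le c$.
\item[(ii)] If $k\ge k_0$ and $(hk)^{2p}k\le\Lambda$, then for every $N\ge1$,
GMRES in the $H$ inner product halves the residual in at most $C(1+k/N)$
iterations.
\item[(iii)] If $k\to\infty$ with $(hk)^{2p}k\le\Lambda$ and $N/k\to0$, then
$\liminf\|(I-PA)^j\|_H\ge1$ for every fixed $j$.
\item[(iv)] Let $\Omega$ be a box, and suppose that
$(\bar hk)^{2p}k\to\infty$ along a sequence $k\to\infty$, where
$\bar h=\bar h(k)$. Then there are uniformly shape-regular and quasi-uniform
meshes with $h\le\bar h$ on which $\liminf\|(I-PA)^j\|_H\ge1$ for every fixed
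$j$ and every choice of $N$.
\end{enumerate}
\end{theorem}

\begin{proof}
In (i) and (ii), $\kappa$ is bounded by Theorem~\ref{th:stab} and
Lemma~\ref{lem:W}, and $\epsilon\to0$ as $k\to\infty$. If $N\ge mk$, then
$\alpha\le e^{-2m}$ and $\theta\le m/\sinh m$. So (i) follows from
\eqref{eq:rate}, and (ii) from Corollary~\ref{cor:gmres}. Part (iii) follows
from \eqref{eq:rate}, Lemma~\ref{lem:low} and $1-\alpha\le2N/k$. For (iv), use
Theorem~\ref{th:gap} with $n=\lceil C\max(1,1/(\bar hk))\rceil$. Then
$\kappa\ge\delta\rho\to\infty$, and \eqref{eq:rate} applies.
\end{proof}

\section{Iterative solution of the HSS inner problem}\label{sec:inexact}

In this section constants may depend on $\delta$. A fixed relative tolerance
is not safe for the HSS step itself. Suppose that each correction in
Definition~\ref{def:hss} is multiplied by $1+\eta$. Then $T(y)$ becomes
$(1+\eta)T(y)-\eta$. For $|y|\ge k$ we have $\Re T(y)\le0$, so the modulus
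exceeds one as soon as $\eta>2/(k-1)$. In the primal case such $y$ occur
whenever $hk$ is small, as the Rayleigh quotient of an interior basis function
shows.

We therefore drop the factor $2k/(k+1)$, which damps these modes and leaves
the matrix to be inverted unchanged. We also extrapolate the initial guess, a
device taken from the incomplete iteration of parabolic time-stepping schemes
\cite{DDE}. Accuracy is measured in the norm
\[
\|U\|_*^2=\|U\|_H^2+k^{-2}\|\nabla u\|^2 .
\]

\begin{definition}[Relaxed inexact HSS preconditioner]\label{def:relax}
Given $R$, set $U_0=0$ and $d_{-1}=d_{-2}=0$. For $0\le n<N$, let
$d_n^\star=(k+S)^{-1}(R-(I+S)U_n)$, compute any $d_n$ with
\begin{equation}\label{eq:tol}
\|d_n-d_n^\star\|_*\le\eta\,\|2d_{n-1}-d_{n-2}-d_n^\star\|_* ,
\end{equation}
and set $U_{n+1}=U_n+d_n$. The output is $U_N$.
\end{definition}

Thus the inner solver starts from $2d_{n-1}-d_{n-2}$ and reduces the error by
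the factor $\eta$. It need not be linear.

\begin{theorem}\label{th:inexact}
Fix $\delta,m,\rho_0>0$. There are $\eta_0,k_0,C>0$ and $c<1$ with the
following property. If $\rho\le\rho_0$, $k\ge k_0$, $N\ge mk$ and
$\eta\le\eta_0$, then the errors of the Richardson iteration preconditioned by
Definition~\ref{def:relax} satisfy $\|e^{(j)}\|_*\le Cc^j\|e^{(0)}\|_*$. This
holds for both formulations.
\end{theorem}

\begin{proof}
\emph{Step 1: exact solves.}
For $\eta=0$ the inner error operator is $T=(k-1)(k+S)^{-1}$. Define $P$ and
$E$ from this $T$ as in \eqref{eq:E}. Then $\|T^N\|_H\le\alpha:=(1-1/k)^N$ and
$T(y)^N=\alpha(1+iy/k)^{-N}$. Taylor's theorem gives
$1-\Re(1+iy/k)^{-N}\le N(N+1)y^2/(2k^2)$. Hence \eqref{eq:P} holds with
\[
\theta^2=\Big(1+\frac1N\Big)\frac{(m/2)^2}{\sinh^2(m/2)},
\]
which is bounded away from one for large $k$. The proof of
Theorem~\ref{th:hss} now gives $\|E\|_H\le c_1<1$.

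Next we claim that
\begin{equation}\label{eq:smooth}
k\|(k+S)^{-1}Z\|_*\le C\|Z\|_H .
\end{equation}
Indeed, $U=(k+S)^{-1}Z$ satisfies $k\|U\|_H\le\|Z\|_H$. In the primal case,
the imaginary part of $\ip ZU$ gives
$\|\nabla u\|^2\le k\|Z\|_H\|U\|_H+k^2\|u\|^2$. In the mixed case,
$\nabla u=k(\delta-i)\sigma-\delta Z_\sigma$. This proves \eqref{eq:smooth}.
Since $(I+S)^{-1}=(k+S)^{-1}(I+(k-1)(I+S)^{-1})$, the operators $T$,
$(I+S)^{-1}$ and $E$ are all bounded from $\|\cdot\|_H$ to $\|\cdot\|_*$,
uniformly in $k$ and $N$.

Put $L=I-T$. Then $|L(y)|^2+|T(y)|^2\le1$, so
\[
\|L^3T^n\|_H\le\max_{0\le x\le1}x^{3/2}(1-x)^{n/2}\le\Big(\frac3{n+3}\Big)^{3/2}.
\]
Using one factor $T$ to pass to the stronger norm when $n\ge1$, we obtain
\begin{equation}\label{eq:sum}
\|L\|_*+\sup_n\|T^n\|_*+\sum_{n\ge0}\|L^3T^n\|_*\le C .
\end{equation}

\emph{Step 2: the inner errors are summable.}
Let $e_n=(I+S)^{-1}R-U_n$ and $\xi_n=d_n-d_n^\star$. Then $d_n^\star=Le_n$ and
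$e_{n+1}=Te_n-\xi_n$. For $n\ge2$, substitution gives
\[
d_n^\star-2d_{n-1}+d_{n-2}=L^3e_{n-2}-(2+L)\xi_{n-1}+(I+L+L^2)\xi_{n-2}.
\]
For $n=0$ the left side is $Le_0$, and for $n=1$ it is
$-L(I+L)e_0-(2+L)\xi_0$. Let $\Xi=\sum_{n<N}\|\xi_n\|_*$. Since
$e_n=T^ne_0-\sum_{j<n}T^{n-1-j}\xi_j$, the bounds \eqref{eq:tol} and
\eqref{eq:sum} give $\Xi\le C\eta(\|e_0\|_*+\Xi)$. For small $\eta$ it follows
that
\[
\|e_N-T^Ne_0\|_*\le C\,\Xi\le C\eta\|e_0\|_* .
\]

\emph{Step 3: the outer iteration.}
If the outer error is $e$, then $R=Ae$ and $e_0=e-(I+S)^{-1}We$. So
$\|e_0\|_*\le C\|e\|_*$. The next outer error is $e^+=Ee+(e_N-T^Ne_0)$. For
$0<\beta\le1$ we therefore have
\[
\|e^+\|_H+\beta\|e^+\|_*\le(c_1+C\beta)\|e\|_H+C\eta\|e\|_* .
\]
Choosing first $\beta$ and then $\eta_0$ small gives a contraction in the norm
$\|\cdot\|_H+\beta\|\cdot\|_*$.
\end{proof}

It remains to achieve \eqref{eq:tol} at a fixed cost. The boundary term in
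the inner system has coefficient of order $k^2$, and multigrid for this
operator was not analysed in \cite{CHK}. Let $\Gamma=\partial\Omega$, and let
$Q_0\subset\dots\subset Q_J=Q_h$ come from uniform refinement of a fixed mesh,
with mesh parameters $h_j=2^{-j}h_0$ and $h_J\le1/k<h_0$. We use the standard
equivalence \cite{Os}
\begin{equation}\label{eq:bpx}
\|v\|_{H^1}^2\simeq\inf\Big\{\sum_{j\le J}h_j^{-2}\|v_j\|^2:\
v=\sum_{j\le J}v_j,\ v_j\in Q_j\Big\},\qquad v\in Q_J .
\end{equation}
It holds uniformly in $J$, and also for the subspaces $\mathring Q_j$ of
functions that vanish on $\Gamma$.

Let $j_0$ be the first level with $h_j\le k^{-1}$. Let $j_1$ be the first level
with $h_j\le k^{-2}$, or $j_1=J$ if there is none. Set $X_j=\mathring Q_j$ for
$j_0\le j<j_1$, and $X_j=Q_j$ for $j_1\le j\le J$. A \emph{cycle} is one
application of the additive preconditioner of \cite{BPX} on these spaces, with
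Jacobi scaling for the energy
\[
\en v^2=\|\nabla v\|^2+k^2\|v\|^2+k^2\|v\|_\Gamma^2 .
\]
A cycle costs $\mathcal O(\dim Q_h)$ operations and involves no coarse solve.

\begin{proposition}\label{prop:mg}
For each $\eta>0$, \eqref{eq:tol} is achieved by a number of cycles that is
independent of $k$ and $h$.
\end{proposition}

\begin{proof}
On $X_j$ the Jacobi form is equivalent to
$\|v\|_j^2=h_j^{-2}\|v\|^2+k^2\|v\|_\Gamma^2$. By the additive Schwarz identity
\cite{Xu}, the cycle is spectrally equivalent to the inverse of the energy
provided that
\begin{equation}\label{eq:split}
\en v^2\simeq\inf\Big\{\sum_j\|v_j\|_j^2:\ v=\sum_{j=j_0}^Jv_j,\ v_j\in X_j\Big\}.
\end{equation}
We first bound $\en v^2$ by the sum. The gradient term is covered by
\eqref{eq:bpx}. For the other terms, use the Cauchy--Schwarz inequality with
\[
k\|v_j\|\le2^{j_0-j}\|v_j\|_j,\qquad
k\|v_j\|_\Gamma\le Ckh_j^{-1/2}\|v_j\|\le C2^{(j_1-j)/2}\|v_j\|_j\quad(j>j_1),
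\]
noting that the levels below $j_1$ have zero trace.

Conversely, decompose $v$ by \eqref{eq:bpx} and keep the components with
$j>j_1$. For these, $\|v_j\|_j\le Ch_j^{-1}\|v_j\|$. The remainder
$v'\in Q_{j_1}$ satisfies $\en{v'}\le C\en v$, by the bound just proved. Let
$v''$ be the part of $v'$ carried by the boundary nodes. Since
$h_{j_1}\ge k^{-2}/2$,
\[
\|v''\|_{j_1}^2\le C(h_{j_1}^{-1}+k^2)\|v'\|_\Gamma^2\le C\en v^2 .
\]
Decompose $v'-v''\in\mathring Q_{j_1}$ by \eqref{eq:bpx} for the spaces
$\mathring Q_j$. Merge the components with $j\le j_0$ into a single function
$v_{j_0}$. By the triangle inequality and the geometric sum above,
$h_{j_0}^{-1}\|v_{j_0}\|\le2k\|v_{j_0}\|\le C\en v$. This proves
\eqref{eq:split}.

After eliminating $\sigma$ in the mixed case, the inner system has the form
\[
q(u,v)=(\nabla u,\nabla v)+k^2z_1(u,v)+k^2z_2(u,v)_\Gamma .
\]
Here $(z_1,z_2)=(\delta^2/k^2-1-2i\delta,\ \delta/k^2-i)$ in the primal case,
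and $(z_1,z_2)=((\delta-i)^2,\ \delta-i)$ in the mixed case. With
$\omega=1+i(1+1/\delta)$, both cases satisfy
\[
\Re\big(\omega q(v,v)\big)\ge\en v^2,\qquad|q(u,v)|\le C\en u\,\en v .
\]
So Richardson iteration for $\omega q$, preconditioned by the cycle and with a
small fixed step length, contracts uniformly in a norm equivalent to
$\en\cdot$. The initial scalar error, measured in $\en\cdot$, is at most $Ck$
times the initial error in $\|\cdot\|_*$. A final scalar error $e$ produces the
error $\nabla e/(k(\delta-i))$ in $\sigma$ on back substitution. Hence the
final error in $\|\cdot\|_*$ is at most $C\en e/k$ in both cases, and the claim
follows.
\end{proof}

Combining Theorems~\ref{th:stab} and \ref{th:inexact} with
Proposition~\ref{prop:mg} gives the following bound.

\begin{corollary}\label{cor:mg}
In the setting of Theorem~\ref{th:main}, suppose that the mesh is a uniform
refinement of a fixed one, that $(hk)^{2p}k\le\Lambda$, and that $k$ is large.
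With $N=\lceil mk\rceil$, the relaxed method reduces the error in
$\|\cdot\|_*$ by a factor $\varepsilon\le1/2$ using
$\mathcal O(k\log(1/\varepsilon))$ cycles. The total work is
$\mathcal O(k\dim Q_h\log(1/\varepsilon))$.
\end{corollary}

\begin{remark}
Once stability is known, the same order of work also follows from a condition
number bound for preconditioned conjugate gradients on the normal equations,
an approach that goes back to \cite{BGT}. The content of
Corollary~\ref{cor:mg} is that a method of shifted HSS type attains it with a
fixed number of cycles per step.
\end{remark}

\section{Summary and outlook}\label{sec:summary}

On convex polytopes, the shifted HSS iteration is robust for every fixed shift
as soon as $N/k$ is bounded below and $(hk)^{2p}k$ is bounded above. The first
condition is necessary, and on a box the second is necessary if all
quasi-uniform meshes are allowed. A relaxed version keeps this robustness with
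a fixed number of multilevel cycles per step.

Some questions remain. The constants are not of practical size, and there is a
gap between the upper bound $e^{C\Lambda^2}$ and the lower bound $c\Lambda$ for
the worst value of $\rho$. The lower bounds concern the Richardson iteration
rather than GMRES, and uniform meshes may be stable beyond the threshold.
Finally, Section~\ref{sec:inexact} treats a relaxed step and an additive
cycle. It does not decide whether the unrelaxed step with the particular
W-cycles used in \cite{CHK} remains robust as $k\to\infty$.

\end{document}
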